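\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{pf}{{\noindent \bf Proof. }}{\hfill $\Box$\par\vskip2mm}
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{center}\large\bf
Wave equation approach to the Navier-Stokes equations in Besov spaces
with the Neumann boundary condition
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\footnote[0]{{\it Mathematics Subject Classification}: 35Q30; 76D03; 42B35

{\it Keywords}: Navier-Stokes equations, Neumann condition, Besov spaces,
finite propagation speed}

\vskip5mm

\begin{center}
\begin{minipage}{135mm}
\footnotesize
{\sc Abstract.}
Iwabuchi and Kozono solved the Navier-Stokes equations with the Neumann
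boundary condition in a smooth bounded domain of $\mathbb R^d$ for data in the
Besov space $\dot B^{-1+d/p}_{p,q}$ generated by the Stokes operator, where
$d<p<\infty$ and $1\le q\le\infty$. We give a short proof of their theorem
which uses elliptic theory only in $L^2$. An energy identity for the wave
equation yields one pointwise bound for the dyadic kernels, with the Helmholtz
projection included. This bound places the Duhamel term in
$\dot B^{-1+d/p}_{p,1}$, so that one contraction argument covers every $q$.
\end{minipage}
\end{center}

\section*{Introduction}

Throughout, $\Omega\subset\mathbb R^d$, $d\ge2$, is a bounded domain with smooth
boundary and outer unit normal $\nu$. For a vector field $u$, let $W(u)$ be the
matrix with entries $W_{ik}(u)=\partial_iu_k-\partial_ku_i$. The problem under
study is
\begin{equation}\label{NS}\tag{NS}
\begin{cases}
\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla\pi=0,\quad \dv u=0,
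 & t>0,\ x\in\Omega,\\
u\cdot\nu=0,\quad W(u)\nu=0, & t>0,\ x\in\partial\Omega,\\
u(0,x)=u_0(x), & x\in\Omega .
\end{cases}
\end{equation}
The boundary condition is the Neumann, or absolute, condition for $1$-forms,
written in coordinates. For $d=3$ its second half is
${\rm rot}\,u\times\nu=0$.

The construction of solutions in scaling invariant spaces by time weighted norms
goes back to Fujita-Kato \cite{FK} and Kato \cite{Ka}. It was carried over to
Besov spaces of negative order on the whole space by Cannone \cite{Ca}, among
others. In bounded domains, the $L^p$ theory is due to Miyakawa \cite{Mi} for
the Neumann condition and to Giga-Miyakawa \cite{GM} for the Dirichlet
condition. Amann \cite{Am}, Haak-Kunstmann \cite{HK}, Farwig-Giga-Hsu \cite{FGH}
and Pr\"uss-Wilke \cite{PW} treated data in real interpolation spaces of Stokes
operators under various boundary conditions, starting from the $L^p$ theory of
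the semigroup.

Iwabuchi-Kozono \cite{IK} recently solved \eqref{NS} in Besov spaces defined by
the spectral decomposition of the Stokes operator $A$, following
Iwabuchi-Matsuyama-Taniguchi \cite{IMT19}. Their proof uses a Gaussian bound for
the heat kernel, the spectral multiplier theory of \cite{IMT18}, elliptic
estimates in $L^p$, the boundedness of $\nabla A^{-1/2}$ in $L^p$, and the
duality of Besov spaces. The interpolation methods above do not bypass this
linear theory, since a multiplier estimate is needed to identify their spaces
with the spectral ones.

Our aim is to prove the theorem of \cite{IK} with none of these five tools. The
proof rests on two observations. The first is that, although the Helmholtz
projection $\mathbb P$ is nonlocal, $A\mathbb P$ acts on $C_0^\infty(\Omega)^d$
as the differential operator $\nabla\dv-\Delta$. Hence
$\cos(t\sqrt A)A\mathbb P$ has finite propagation speed. A dyadic multiplier
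vanishes near the origin and so has a factor $A$ to spare. This gives a
pointwise bound for the kernel of $\phi_j(\sqrt A)e^{-tA}\mathbb P$ and for its
gradient, and all the linear estimates follow from Young's inequality. The
second is that the resulting bound for the dyadic blocks of the Duhamel term is
summable. The fixed point can therefore be found in one weighted $L^p$ norm, and
its Besov regularity can be read off afterwards.

The underlying techniques are known. Kernel estimates by finite propagation
speed are due to Cheeger-Gromov-Taylor \cite{CGT}; see Sikora \cite{Si} for
differential forms and Filbir-Mhaskar \cite{FM} for eigenfunction expansions.
Lemma \ref{lem:crude} is the classical bound for a spectral function, and Lemma
\ref{lem:wave} is the domain of dependence argument for Maxwell's equations.
Multipliers for the present operator on Lipschitz domains of $\mathbb R^3$ were
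obtained in a restricted range of $p$ by Kunstmann-Uhl \cite{KU}, through
generalized Gaussian estimates. That the Duhamel term is better behaved than the
free part is familiar in $\mathbb R^3$ from Cannone-Planchon \cite{CP}. Our
contribution is the short route obtained by applying the wave equation directly
to $A\mathbb P$.

Section 1 states the theorem. Section 2 derives the linear estimates from two
textbook facts, and Section 3 solves the nonlinear problem.

\section{Result}

We work under the geometric hypothesis of \cite{IK}.

\vskip2mm
\noindent{\bf Assumption.} The only $u\in C^\infty(\overline\Omega)^d$ with
$\dv u=0$ and $W(u)=0$ in $\Omega$, and $u\cdot\nu=0$ on $\partial\Omega$, is
$u=0$.
\vskip2mm

Let $L^2_\sigma$ be the closure in $L^2$ of the space $C^\infty_{0,\sigma}$ of
smooth solenoidal fields with compact support in $\Omega$. The Stokes operator is
\[
Au=-\Delta u,\qquad
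D(A)=\{u\in H^2\cap L^2_\sigma\mid u\cdot\nu=0,\ W(u)\nu=0
\text{ on }\partial\Omega\}.
\]
Fix $\phi\in C_0^\infty(\mathbb R)$ with $0\le\phi\le1$ and support in $[1/2,2]$,
such that the functions $\phi_j(\xi)=\phi(2^{-j}\xi)$, $j\in\mathbb Z$, sum to
$1$ for $\xi>0$. Put $\Phi_j=\phi_{j-1}+\phi_j+\phi_{j+1}$ and
$\Delta_j=\phi_j(\sqrt A)$. The space $\dot B^s_{p,q}$ consists of the
distributions $f\in\mathcal Z_\sigma'$ (see subsection \ref{ss:dist}) with
\[
\|f\|_{\dot B^s_{p,q}}:=
\big\|\{2^{sj}\|\Delta_jf\|_{L^p}\}_{j\in\mathbb Z}\big\|_{\ell^q}<\infty .
\]
From now on $d<p<\infty$ and
\[
a:=1-\frac dp\in(0,1).
\]
We write $L^p_\sigma=L^p\cap L^2_\sigma$, which is closed in $L^p$ since $p>2$.
For $0<T\le\infty$, let $Y_T$ be the Banach space of measurable maps
$u:(0,T)\to L^p_\sigma$ with
\[
\|u\|_{Y_T}:=\operatorname*{ess\,sup}_{0<t<T}\,t^{a/2}\|u(t)\|_{L^p}<\infty .
\]

\noindent{\bf Definition.} A solution of \eqref{NS} in a space $X$ on $(0,T)$ is
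a function $u\in L^\infty(0,T;X)$ such that, for almost every $t\in(0,T)$,
\begin{equation}\label{IE}
u(t)=e^{-tA}u_0-B(u,u)(t),\qquad
B(u,v)(t):=\int_0^te^{-(t-\tau)A}\mathbb P\dv(u\otimes v)(\tau)\dd\tau .
\end{equation}

\begin{thm}[Iwabuchi-Kozono \cite{IK}]\label{thm}
Let $d\ge2$ and $d<p<\infty$. There are constants $\delta_0,C_*>0$ for which the
following hold.
\begin{enumerate}
\item {\rm(Local solutions, $q<\infty$)} Let $1\le q<\infty$. For each
$u_0\in\dot B^{-a}_{p,q}$ there is $T>0$ such that \eqref{NS} has exactly one
solution in $\dot B^{-a}_{p,q}$ on $(0,T)$ with
\[
u\in C([0,T];\dot B^{-a}_{p,q})\cap Y_T .
\]
\item {\rm(Local solutions, $q=\infty$)} Suppose that
$u_0\in\dot B^{-a}_{p,\infty}$ and
\[
\limsup_{j\to\infty}2^{-aj}\|\Delta_ju_0\|_{L^p}\le\delta_0 .
\]
There is $T>0$ such that \eqref{NS} has exactly one solution in
$\dot B^{-a}_{p,\infty}$ on $(0,T)$ with $\|u\|_{Y_T}\le C_*\delta_0$. For all
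$\tilde t\in[0,T]$ and $g\in\dot B^a_{p',1}$, where $1/p+1/p'=1$, we have
$u(\tilde t)\in\dot B^{-a}_{p,\infty}$ and
\begin{equation}\label{weak}
\lim_{t\to\tilde t}\sum_{j\in\mathbb Z}\int_\Omega
\Delta_j\big(u(t)-u(\tilde t)\big)\cdot\overline{\Phi_j(\sqrt A)g}\dd x=0 .
\end{equation}
\item {\rm(Global solutions)} Let $1\le q\le\infty$, $u_0\in\dot B^{-a}_{p,q}$
and $\|u_0\|_{\dot B^{-a}_{p,\infty}}\le\delta_0$. Then the conclusion of
{\rm(1)} if $q<\infty$, or of {\rm(2)} if $q=\infty$, holds with $T=\infty$ and
with $[0,\infty)$ in place of $[0,T]$.
\end{enumerate}
\end{thm}

\noindent{\bf Remarks.}
(i) The statement contains Theorem 1.1 of \cite{IK}. It adds uniqueness in (1),
and in (3) it asks for smallness only in the weakest norm, $q=\infty$.

(ii) As in \cite{IK}, $\Omega$ and $\phi$ are fixed once and for all. Apart from
them, $\delta_0$ and $C_*$ depend only on $d$ and $p$.

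(iii) The boundary condition is used in Lemma \ref{lem:wave}, where the wave
equation carries no pressure and no energy crosses $\partial\Omega$. The
argument does not apply to the Dirichlet condition.

\section{Preliminary}

We write $(\cdot,\cdot)$ for the inner product of $L^2$ and take fields to be
real. All kernels below are real, so complex fields require only the insertion
of conjugates.

\subsection{Basic Facts}

We quote two standard results. The first is the $L^2$ theory of the Hodge
Laplacian with the absolute boundary condition, of which $A$ is the part in
$L^2_\sigma$ (see \cite[Chapter 5, Section 9]{Ta}). The operator $A$ is
self-adjoint, and for each $m\in\mathbb N$ we have $D(A^m)\subset H^{2m}$ with
\begin{equation}\label{ell}
\|f\|_{H^{2m}}\le C_m\big(\|A^mf\|_{L^2}+\|f\|_{L^2}\big).
\end{equation}
The second is the Gagliardo-Nirenberg inequality \cite{Ni}. For $k=0,1$ and
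$2m>k+d/2$,
\begin{equation}\label{GN}
\|\nabla^kf\|_{L^\infty}\le C\|f\|_{L^2}^{1-\theta}\|f\|_{H^{2m}}^\theta,
\qquad \theta=\frac{k+d/2}{2m}.
\end{equation}

By \eqref{ell}, $A$ has compact resolvent, and $L^2_\sigma$ has an orthonormal
basis of real eigenfunctions $e_n\in C^\infty(\overline\Omega)^d$. A solenoidal
field satisfies $\Delta u_k=\sum_i\partial_iW_{ik}(u)$, so integration by parts
gives $(Ae_n,e_n)=\frac12\|W(e_n)\|_{L^2}^2$. This is positive by the
Assumption. We may thus write
\[
Ae_n=\mu_n^2e_n,\qquad 0<\mu_1\le\mu_2\le\cdots\to\infty .
\]
In particular each $\Delta_j$ has finite rank, and $\Delta_j=0$ for $j$ below
some $j_0$. Combining \eqref{ell}, \eqref{GN} and $\mu_1>0$, we obtain for all
$\lambda>0$ and $k=0,1$
\begin{equation}\label{bern}
\|\nabla^kf\|_{L^\infty}\le C\lambda^{k+d/2}\|f\|_{L^2},\qquad
f\in\operatorname{span}\{e_n\mid\mu_n\le\lambda\}.
\end{equation}

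For a function $G$ on $[0,\infty)$ and $\lambda>0$, set
\[
K_{G,\lambda}(x,y):=\sum_nG(\mu_n/\lambda)\,e_n(x)\otimes e_n(y),\qquad
[G]:=\sup_{\xi\ge0}\,(1+\xi)^{d+2}|G(\xi)| .
\]
This is the kernel of $G(\sqrt A/\lambda)\mathbb P$, where $\mathbb P$ is the
orthogonal projection of $L^2$ onto $L^2_\sigma$.

\begin{lem}\label{lem:crude}
If $[G]<\infty$, the series for $K_{G,\lambda}$ and $\nabla_yK_{G,\lambda}$
converge uniformly, and
\[
|\nabla_y^kK_{G,\lambda}(x,y)|\le C[G]\lambda^{d+k},\qquad k=0,1 .
\]
\end{lem}

\begin{pf}
Fix $x$, a component $i$ and a multi-index $\alpha$ with $|\alpha|=k$, and put
$b_n=\partial^\alpha e_{n,i}(x)$. Applying \eqref{bern} to
$f=\sum_{\mu_n\le\lambda}b_ne_n$ at the point $x$ gives
$\sum_{\mu_n\le\lambda}b_n^2\le C\lambda^{d+2k}$. Hence, by the Cauchy-Schwarz
inequality,
\[
\sum_{\mu_n\le\lambda}|e_n(x)|\,|\nabla^ke_n(y)|\le C\lambda^{d+k}
\qquad\text{for all }\lambda>0 .
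\]
The terms of the series with $\mu_n\le\lambda$ therefore contribute at most
$C[G]\lambda^{d+k}$. Those with $2^{l-1}\lambda<\mu_n\le2^l\lambda$ contribute at
most $C[G]2^{-l(d+2)}(2^l\lambda)^{d+k}$, which is summable over $l\ge1$.
\end{pf}

\subsection{Distribution Spaces}\label{ss:dist}

The test space $\mathcal Z_\sigma$ of \cite{IK} consists of the
$g\in L^2_\sigma$ for which all the norms
$\|g\|_{L^1}+\sup_j2^{M|j|}\|\Delta_jg\|_{L^1}$, $M\in\mathbb N$, are finite, and
$\mathcal Z_\sigma'$ is its dual. From \eqref{bern} and
$\|f\|_{L^2}^2\le\|f\|_{L^1}\|f\|_{L^\infty}$ we get
\[
C^{-1}\|\Delta_jg\|_{L^1}\le\|\Delta_jg\|_{L^2}
\le C2^{jd/2}\|\Delta_jg\|_{L^1}.
\]
So $\mathcal Z_\sigma=\bigcap_mD(A^m)$, with the topology of the norms
$\|A^mg\|_{L^2}$. The eigenfunction expansion of a test function converges in
$\mathcal Z_\sigma$. Thus $f\in\mathcal Z_\sigma'$ is determined by its
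coefficients $\langle f,e_n\rangle$. The operators $e^{-tA}$ and $\Delta_j$,
extended by duality, multiply these by $e^{-t\mu_n^2}$ and $\phi_j(\mu_n)$, and
$\Delta_jf$ is a finite combination of eigenfunctions.

We regard $L^2_\sigma$ as a subspace of $\mathcal Z_\sigma'$ through the inner
product. If $\sum_j\|\Delta_jf\|_{L^p}<\infty$, then $\sum_j\Delta_jf$ converges
in $L^p_\sigma$ to a field with the same coefficients as $f$. Together with
$\Delta_j=0$ for $j<j_0$, this shows that
\begin{equation}\label{emb}
\dot B^0_{p,1}\hookrightarrow L^p_\sigma,\qquad
\dot B^0_{p,1}\hookrightarrow\dot B^{-a}_{p,1}\hookrightarrow\dot B^{-a}_{p,q}.
\end{equation}

For a matrix field $F\in L^1$ one defines, as in \cite{IK},
\[
\langle\mathbb P\dv F,g\rangle:=-\int_\Omega\sum_{i,k}F_{ik}\,\partial_kg_i\dd x,
\qquad g\in\mathcal Z_\sigma .
\]
For large $m$ we have $\|\nabla e^{-tA}g\|_{L^\infty}\le C\|A^mg\|_{L^2}$,
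uniformly in $t\ge0$. So the integral in \eqref{IE}, tested against $g$, defines
an element of $\mathcal Z_\sigma'$ whenever
$u\otimes v\in L^1((0,t)\times\Omega)$. This is the case for $u,v\in Y_T$,
because $a<1$.

\subsection{Wave Equation and Kernel Estimate}

\begin{lem}\label{lem:wave}
Let $f\in C_0^\infty(\Omega)^d$ be supported in $\{z\mid|z-y|\le\varepsilon\}$,
and put
\[
w(t,x):=\sum_n\mu_n^2\cos(t\mu_n)(f,e_n)e_n(x).
\]
Then $w(t,x)=0$ whenever $x\in\Omega$ and $|t|<|x-y|-\varepsilon$.
\end{lem}

\begin{pf}
The field $h=\nabla\dv f-\Delta f$ lies in
$C^\infty_{0,\sigma}\subset\bigcap_mD(A^m)$ and is supported in the same ball as
$f$. Integration by parts gives $(h,e_n)=\mu_n^2(f,e_n)$, so
$w=\cos(t\sqrt A)h$. By \eqref{ell}, the series converges uniformly on
$\mathbb R\times\overline\Omega$ with all its derivatives. With $W=W(w)$ we have
\[
\partial_t^2w_k=\sum_i\partial_iW_{ik}\ \text{ in }\Omega,\qquad
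W\nu=0\ \text{ on }\partial\Omega,\qquad w(0)=h,\quad\partial_tw(0)=0 .
\]
Define the energy density and its flux by
\[
E=|\partial_tw|^2+\frac12\sum_{i,k}W_{ik}^2,\qquad
J_i=2\sum_kW_{ik}\,\partial_tw_k .
\]
Since $W$ is antisymmetric, $\partial_tE=\dv J$ in $\Omega$ and $J\cdot\nu=0$ on
$\partial\Omega$. Moreover, for a unit vector $\omega$,
\[
|J\cdot\omega|
=\Big|\sum_{i,k}W_{ik}(\omega_i\partial_tw_k-\omega_k\partial_tw_i)\Big|
\le\sqrt2\,\Big(\sum_{i,k}W_{ik}^2\Big)^{1/2}|\partial_tw|\le E .
\]
Fix $x$ with $|x-y|>\varepsilon$ and let $\omega=(x-y)/|x-y|$. Choose a smooth
nondecreasing function $\zeta$ which vanishes on $(-\infty,0]$ and is positive on
$(0,\infty)$. Then
\[
I(t):=\int_\Omega\zeta\big(\omega\cdot(z-y)-\varepsilon-t\big)E(t,z)\dd z
\]
satisfies $I(0)=0$ and $I'(t)=-\int_\Omega\zeta'\,(E+J\cdot\omega)\dd z\le0$.
Hence $I(t)=0$ for $t\ge0$, and so $\partial_tw(t,x)=0$ for
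$0\le t<|x-y|-\varepsilon$. As $w(0,x)=h(x)=0$ and $w$ is even in $t$, the lemma
follows.
\end{pf}

\begin{prop}\label{prop:ker}
For every $\psi\in C_0^\infty(\mathbb R)$ supported in $[1/4,4]$, every
$\lambda>0$ and $k=0,1$,
\[
|\nabla_y^kK_{\psi,\lambda}(x,y)|\le
\frac{C\|\psi\|_{C^{d+2}}\,\lambda^{d+k}}{(1+\lambda|x-y|)^{d+1}},
\qquad x,y\in\Omega .
\]
\end{prop}

\begin{pf}
Let $\|\psi\|_{C^{d+2}}=1$. Fix $x,y$ and put $R=\lambda|x-y|$. By Lemma
\ref{lem:crude} we may assume $R\ge1$. The function $\xi^{-2}\psi(|\xi|)$ is
even, smooth and supported in $[-4,4]$. By Fourier inversion,
\[
\psi(\xi)=\xi^2\int_{\mathbb R}\gamma(\tau)\cos(\tau\xi)\dd\tau\quad(\xi\ge0),
\qquad|\gamma^{(l)}(\tau)|\le C_l|\tau|^{-d-2}\quad(l\ge0),
\]
where $\gamma$ is a Schwartz function and the bounds come from $d+2$
integrations by parts. Take $\chi\in C_0^\infty((-\frac12,\frac12))$ with
$\chi=1$ on $[-\frac14,\frac14]$. Write $\psi=G_0+G_1$, where $G_0$ and $G_1$ are
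obtained by replacing $\gamma$ in the integral with
\[
\gamma_0(\tau)=\chi(\tau/R)\gamma(\tau)\qquad\text{and}\qquad
\gamma_1=\gamma-\gamma_0,
\]
respectively. Both $G_0$ and $G_1$ decrease rapidly.

Let $f\in C_0^\infty(\Omega)^d$ be supported within distance
$\varepsilon=|x-y|/4$ of $y$. On the support of $\gamma_0$ we have
$|\tau|/\lambda\le|x-y|/2<|x-y|-\varepsilon$, so Lemma \ref{lem:wave} gives
\[
\int_\Omega K_{G_0,\lambda}(x,z)f(z)\dd z
=\lambda^{-2}\int_{\mathbb R}\gamma_0(\tau)\,w(\tau/\lambda,x)\dd\tau=0 .
\]
Thus $K_{G_0,\lambda}(x,\cdot)$ vanishes near $y$, and
$\nabla_y^kK_{\psi,\lambda}(x,y)=\nabla_y^kK_{G_1,\lambda}(x,y)$. Since
$\gamma_1$ vanishes for $|\tau|\le R/4$ and $R\ge1$, integration by parts in
$\tau$ yields
\[
[G_1]\le C\sum_{l=0}^{d+4}\|\gamma_1^{(l)}\|_{L^1(\mathbb R)}
\le C\int_{R/4}^\infty\tau^{-d-2}\dd\tau\le CR^{-d-1}.
\]
Lemma \ref{lem:crude}, applied to $G_1$, completes the proof.
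\end{pf}

\subsection{Stokes Semigroup}

\begin{prop}\label{prop:semi}
For $t\ge0$, $j\in\mathbb Z$, $f\in\mathcal Z_\sigma'$ and $F\in L^{p/2}$,
\begin{align}
\|\Delta_je^{-tA}f\|_{L^p}&\le C(1+4^jt)^{-2}\|\Delta_jf\|_{L^p},\label{L1}\\
\|\Delta_je^{-tA}\mathbb P\dv F\|_{L^p}
&\le C2^{(2-a)j}(1+4^jt)^{-2}\|F\|_{L^{p/2}}.\label{L2}
\end{align}
\end{prop}

\begin{pf}
Put $\lambda=2^j$ and $r=4^jt$. The functions
$\psi_1(\xi)=e^{-r\xi^2}\Phi_0(\xi)$ and $\psi_2(\xi)=e^{-r\xi^2}\phi(\xi)$ are
supported in $[1/4,4]$. Their $C^{d+2}$ norms are at most
$C(1+r)^{d+2}e^{-r/16}\le C(1+r)^{-2}$. Since $\Phi_0\phi=\phi$, comparison of
coefficients gives
\begin{align*}
\Delta_je^{-tA}f(x)&=\int_\Omega K_{\psi_1,\lambda}(x,y)\,\Delta_jf(y)\dd y,\\
\big(\Delta_je^{-tA}\mathbb P\dv F\big)_l(x)
&=-\int_\Omega\sum_{i,k}\partial_{y_k}(K_{\psi_2,\lambda})_{li}(x,y)\,
F_{ik}(y)\dd y .
\end{align*}
Apply Proposition \ref{prop:ker} and Young's inequality, extending functions by
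zero outside $\Omega$. For \eqref{L1}, the $L^1(\mathbb R^d)$ norm of
$\lambda^d(1+\lambda|\cdot|)^{-d-1}$ is a constant. For \eqref{L2}, the
$L^{p'}(\mathbb R^d)$ norm of $\lambda^{d+1}(1+\lambda|\cdot|)^{-d-1}$ equals
$C\lambda^{1+d/p}=C\lambda^{2-a}$.
\end{pf}

\section{Proof of Theorem \ref{thm}}

Let $u_0\in\dot B^{-a}_{p,q}$, and put $c_j=2^{-aj}\|\Delta_ju_0\|_{L^p}$ and
$U(t)=e^{-tA}u_0$. If $T=\infty$, the interval $[0,T]$ means $[0,\infty)$. We
shall use the geometric sums
\begin{equation}\label{geo}
\sum_{j:\,4^jt\le L}(4^jt)^\alpha\le C_\alpha L^\alpha,\qquad
\sum_{j:\,4^jt>L}(4^jt)^{-\alpha}\le C_\alpha L^{-\alpha}
\qquad(\alpha,t,L>0).
\end{equation}

\vskip2mm
\noindent{\bf Step 1.} {\it The linear term.}
By \eqref{emb} and \eqref{L1},
\[
t^{a/2}\|U(t)\|_{L^p}\le C\sum_{j\ge j_0}c_j\,(4^jt)^{a/2}(1+4^jt)^{-2}.
\]
Each term tends to $0$ as $t\to0$, so finitely many terms may be discarded in
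that limit. Hence \eqref{geo} gives a constant $C_0$ such that
\begin{equation}\label{lin}
\|U\|_{Y_\infty}\le C_0\sup_jc_j,\qquad
\lim_{T\to0}\|U\|_{Y_T}\le C_0\limsup_{j\to\infty}c_j .
\end{equation}
The last quantity is $0$ if $q<\infty$. By \eqref{L1}, $U$ is bounded in
$\dot B^{-a}_{p,q}$. If $q<\infty$, dominated convergence in $j$ also shows that
$U(t)\to u_0$ in $\dot B^{-a}_{p,q}$ as $t\to0$.

\vskip2mm
\noindent{\bf Step 2.} {\it The nonlinear term.}
Let $u,v\in Y_T$ and $0<t\le T$. For almost every $\tau<t$ we have
$\|(u\otimes v)(\tau)\|_{L^{p/2}}\le\tau^{-a}\|u\|_{Y_t}\|v\|_{Y_t}$. So
\eqref{L2} and the substitution $s=4^j\tau$ give
\[
2^{-aj}\|\Delta_jB(u,v)(t)\|_{L^p}\le C\|u\|_{Y_t}\|v\|_{Y_t}\,\rho(4^jt),\qquad
\rho(r):=\int_0^r\frac{s^{-a}\dd s}{(1+r-s)^2}.
\]
Dropping the denominator shows $\rho(r)\le Cr^{1-a}$, and splitting the integral
at $r/2$ shows $\rho(r)\le Cr^{-a}$. Therefore
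\begin{equation}\label{block}
2^{-aj}\|\Delta_jB(u,v)(t)\|_{L^p}
\le C\|u\|_{Y_t}\|v\|_{Y_t}\min\{(4^jt)^{1-a},(4^jt)^{-a}\}.
\end{equation}
We sum over $j$, once as it stands and once after multiplying by $(4^jt)^{a/2}$.
By \eqref{geo} and \eqref{emb}, there is a constant $C_1$, independent of $t$ and
$T$, such that
\begin{equation}\label{bil}
\|B(u,v)(t)\|_{\dot B^{-a}_{p,1}}+t^{a/2}\|B(u,v)(t)\|_{L^p}
\le C_1\|u\|_{Y_t}\|v\|_{Y_t}.
\end{equation}
The norms were taken inside the time integral, so that integral converges
absolutely in $\dot B^{-a}_{p,1}$ and in $L^p$.

The $n$-th coefficient of $B(u,v)(t)$ has the form
$\int_0^te^{-(t-\tau)\mu_n^2}f_n(\tau)\dd\tau$ with
$|f_n(\tau)|\le C_n\tau^{-a}$. It is continuous on $[0,T]$ and vanishes at $t=0$.
Hence every block $\Delta_jB(u,v)$ belongs to $C([0,T];L^p)$, as does every block
$\Delta_jU$. For $t\ge t_0>0$ and $j\ge j_0$, both blocks are $O(2^{-aj})$ in
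$L^p$, uniformly in $t$, by \eqref{block} and \eqref{L1}. Dominated convergence
and \eqref{emb} now show that
\begin{equation}\label{cont}
U\text{ and }B(u,v)\text{ are continuous for $t>0$ with values in }
L^p_\sigma\cap\dot B^{-a}_{p,1}.
\end{equation}

\vskip2mm
\noindent{\bf Step 3.} {\it Existence.}
Put
\[
\eta=\frac1{8C_1},\qquad\delta_0=\frac{\eta}{2C_0},\qquad C_*=4C_0,
\]
so that $C_*\delta_0=2\eta$. By \eqref{lin} we have $\|U\|_{Y_T}\le\eta$ for some
$T>0$ in cases (1) and (2), and for $T=\infty$ in case (3). Fix this $T$. By
\eqref{bil} and \eqref{cont}, the map $u\mapsto U-B(u,u)$ sends the closed ball
of radius $2\eta$ in $Y_T$ into the ball of radius $\eta+4C_1\eta^2=3\eta/2$. Its
Lipschitz constant there is at most $4C_1\eta=1/2$. So it has exactly one fixed
point $u$ with $\|u\|_{Y_T}\le2\eta$.

We define $u(t)$ for every $t\in[0,T]$ by the right-hand side of \eqref{IE}. Then
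$u(0)=u_0$. By Step 1, \eqref{bil} and \eqref{cont}, $u$ is bounded in
$\dot B^{-a}_{p,q}$ on $[0,T]$ and is continuous in that space for $t>0$. This
gives existence in all cases, and the uniqueness asserted for $q=\infty$.

\vskip2mm
\noindent{\bf Step 4.} {\it Continuity.}
Let $q<\infty$. By \eqref{bil},
$\|u\|_{Y_t}\le\|U\|_{Y_t}+\frac14\|u\|_{Y_t}$, so \eqref{lin} implies
$\|u\|_{Y_t}\to0$ as $t\to0$. Using \eqref{bil} again, $B(u,u)(t)\to0$ in
$\dot B^{-a}_{p,1}$. With Step 1, this proves
$u\in C([0,T];\dot B^{-a}_{p,q})$.

Let $q=\infty$. Each term of the sum in \eqref{weak} tends to $0$, since
$\Delta_ju\in C([0,T];L^p)$. The $j$-th term is bounded by
\[
2\sup_t\|u(t)\|_{\dot B^{-a}_{p,\infty}}\cdot
2^{aj}\|\Phi_j(\sqrt A)g\|_{L^{p'}},
\]
which is summable because $g\in\dot B^a_{p',1}$. Dominated convergence proves
\eqref{weak}.

\vskip2mm
\noindent{\bf Step 5.} {\it Uniqueness for $q<\infty$.}
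Let $v\in C([0,T];\dot B^{-a}_{p,q})\cap Y_T$ satisfy \eqref{IE} for almost every
$t$. The number $M=\|v\|_{Y_T}$ is not assumed to be small. Both sides of
\eqref{IE} have continuous coefficients, so the equation holds for all $t$, and
$v(0)=u_0$. Consequently
\[
\beta(t):=\|B(v,v)(t)\|_{\dot B^{-a}_{p,\infty}}
=\|U(t)-v(t)\|_{\dot B^{-a}_{p,\infty}}\to0\qquad(t\to0).
\]
Let $L>0$. We estimate the blocks with $4^jt\le L$ by means of $\beta(t)$, and
the others by \eqref{block}. Then \eqref{geo} gives
\[
t^{a/2}\|B(v,v)(t)\|_{L^p}\le C\big(L^{a/2}\beta(t)+M^2L^{-a/2}\big).
\]
Letting $t\to0$ and then $L\to\infty$, and using \eqref{lin}, we find that
$t^{a/2}\|v(t)\|_{L^p}\to0$. In view of \eqref{cont}, the function
$N(t)=\|v\|_{Y_t}$ is continuous on $(0,T)$ and tends to $0$ as $t\to0$. By
\eqref{bil} it satisfies $N\le\eta+C_1N^2$, which excludes the value $N=2\eta$.
Hence $\|v\|_{Y_T}\le2\eta$, and $v=u$ by Step 3. The theorem is proved.
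\hfill$\Box$

\end{document}
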